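\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\def\B{\mathcal B}\def\C{\mathcal C}\def\D{\mathcal D}\def\E{\mathcal E}
\def\O{\mathcal O}\def\Q{\mathcal Q}\def\W{\mathcal W}
\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\RR{\mathbb R}
\def\CC{\mathbb C}\def\TT{\mathbb T}\def\NN{\mathbb N}
\def\e{\mathbf e}\def\lr{\leftrightarrow}

\begin{document}
\title{Smooth automorphisms of ring $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ring $C^*$-algebra of a number field $K$ has a natural smooth subalgebra, which consists of the elements that are rapidly approximated by polynomials in the generators. We determine all $*$-isomorphisms between these Fr\'echet algebras. Each is the composition of an inner automorphism, a gauge automorphism and a field isomorphism. Thus the smooth subalgebra determines $K$, although the $C^*$-algebra does not depend on $K$, and its outer automorphism group is $\widehat{K^*}\rtimes\Aut(K)$. We solve the same problem for the algebra $\Q_P$ attached to any set $P$ of at least two primes. If $2\in P$, as for Cuntz's algebra $\Q_\NN$, the outer automorphism group is $\TT^P\times\ZZ/2\ZZ$. No subalgebra other than the smooth one is assumed to be preserved. The result fails for the $2$-adic ring $C^*$-algebra $\Q_2$.
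\end{abstract}

\section{Introduction}
The automorphisms of the Cuntz algebras have been studied since \cite{Cu80} through their action on the diagonal and on the gauge invariant subalgebra. Aiello, Conti and Rossi \cite{ACR1,ACR2} proposed to extend this study to the $C^*$-algebras associated with rings and fields. They began with the $2$-adic ring $C^*$-algebra $\Q_2$ of \cite{LarsenLi}, and asked whether its automorphism group can be computed up to inner automorphisms. In \cite{ACR2} they proved that a localized automorphism of $\Q_2$ fixing the diagonal is a gauge automorphism times an inner one. Oyetunbi and Yang \cite{OY} have since shown that this fails without the localization hypothesis, and have described the automorphisms that preserve $C^*(U)$.

For arbitrary isomorphisms no answer in arithmetic terms can be expected, because these algebras are classified by their $K$-theory. Li and L\"uck \cite[Cor.~1.3]{LiLuck} proved that the ring $C^*$-algebras $\mathfrak A[R]$ of the rings of integers of all number fields are isomorphic to one another. Likewise, the algebra $\Q_P$ attached to a set of primes $P\ni2$ depends only on the cardinality of $P$ \cite{BOS}. In the other direction, Bruce and Li \cite{BL2} showed that $\mathfrak A[R]$ together with its diagonal does determine the field.

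Here we answer the question of Aiello, Conti and Rossi in the smooth category, for every $\mathfrak A[R]$ and for every $\Q_P$ with $|P|\ge2$. An element is smooth if its distance from the polynomials of length $r$ decays faster than any power of $r$. An isomorphism is smooth if it identifies the smooth subalgebras. It is not assumed to respect the diagonal or the gauge action. We prove that every smooth isomorphism $\mathfrak A[R]\to\mathfrak A[R']$ comes from a unique field isomorphism, up to a gauge and an inner automorphism (Theorem \ref{mainB}). We also prove that the smooth subalgebra of $\Q_P$ determines $P$, and that its outer automorphism group is an explicit finite extension of the gauge torus (Theorem \ref{mainA}). In particular, once the single isometry $S_3$ is adjoined to $\Q_2$, all smooth automorphisms are products of inner automorphisms, gauge automorphisms and the flip-flop. Smoothness cannot be dropped, by the isomorphisms just recalled. The second prime cannot be dropped either, as we explain in the last section.

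The model for these statements is Elliott's computation of the diffeomorphism group of a Diophantine rotation algebra \cite{El}, which rests on the description of its derivations in \cite{BEJ}. From there we take the idea of starting with derivations. Derivations of smooth Bunce--Deddens algebras were studied in \cite{KMP}. In Section 3 we describe ours by adapting the higher rank argument of Katok and Spatzier \cite{KS} and Gordin's martingale decomposition \cite{Go}. Section 4 deduces that the identity component of the gauge group is preserved up to a cocycle. The central step is in Section 5, where B\'ezout's identity shows that slowly varying diagonal operators stay asymptotically diagonal, and where the arithmetic is read off from them. Section 6 recovers the whole diagonal. Section 7 deals with the automorphisms that fix it, which is the problem treated in \cite{ACR2} for $\Q_2$.

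\section{Preliminaries and notation}
We treat two cases together.
\begin{itemize}
\item[(A)] $K=\QQ$, $R=\ZZ$, $P$ is a set of at least two primes, $\Gamma\subset\QQ^*$ is the group generated by $P$, and $V=\ZZ[1/P]$.
\item[(B)] $K$ is a number field with ring of integers $R$, $P$ is the set of all rational primes, $\Gamma=K^*$, and $V=K$.
\end{itemize}
Let $\mu$ be the torsion subgroup of $\Gamma$, which is finite, and let $d=[K:\QQ]$. The letters $N,N',Q$ stand for positive rational integers in $\Gamma$. For $\xi\in K$ we write $|\xi|$ for the largest modulus of a conjugate of $\xi$. We put $\e(t)=e^{2\pi it}$. The letter $c$ denotes positive constants that may change from line to line. A sequence is \emph{rapidly decreasing} if it is $O(n^{-s})$ for every $s$.

Let $A$ be the $C^*$-algebra generated on $\ell_2(R)$ by the operators
$$U^ae_k=e_{k+a}\quad(a\in R),\qquad S_me_k=e_{mk}\quad(m\in\Gamma\cap R).$$
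In case (A) this is the algebra $\Q_P$ of \cite{BOS}, and in case (B) it is $\mathfrak A[R]$ \cite{Cu08,CL}. We use the following standard facts, for which see these papers and \cite{BL1}. The algebra $A$ is the $C^*$-algebra of the minimal, topologically free partial action of the amenable group $V\rtimes\Gamma$ on $\overline R=\varprojlim R/NR$. It is simple. Its diagonal $\D=C(\overline R)\subset\ell_\infty(R)$ is maximal abelian and is the range of a faithful conditional expectation $E$. The characters of $\overline R$ are the unitaries
$$Z_\eta e_k=\e(\Tr\eta k)\,e_k,\qquad\eta\in V,$$
and $Z_\eta=1$ exactly when $\eta$ lies in the inverse different $R^\vee$. For $\gamma\in\Gamma$ and $v\in V$, let $u_{\gamma,v}\in A$ send $e_k$ to $e_{\gamma k+v}$ if $\gamma k+v\in R$, and to $0$ otherwise. The \emph{monomials} $u_{\gamma,v}Z_\kappa$ span a dense subalgebra, and $E$ annihilates those with $(\gamma,v)\ne(1,0)$.

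The gauge action of $\widehat\Gamma$ is given by $\theta_\chi(U^a)=U^a$ and $\theta_\chi(S_m)=\chi(m)S_m$. An element has \emph{degree} $\gamma$ if each $\theta_\chi$ multiplies it by $\chi(\gamma)$. It has \emph{weight} $\gamma$ if this holds for all $\chi$ in the connected group $T=\widehat{\Gamma/\mu}$, that is, if it is a sum of elements with degrees in $\gamma\mu$. The elements of degree $1$ form the algebra $\B=\D\rtimes R$, which acts irreducibly on $\ell_2(R)$. Those of weight $1$ form $\C=\D\rtimes(R\rtimes\mu)$, which is simple because this action is minimal and topologically free. We also note that the only eigenvectors of $S_p$, $p\in P$, are the multiples of $e_0$.

Composing $E$ with the Haar integral gives a faithful state $\tau$, and we put $\|x\|_\tau=\tau(x^*x)^{1/2}$. As one sees on monomials, $\tau(x)$ is the mean value of $k\mapsto(e_k,xe_k)$. Haar measure is quasi-invariant, so the spectral measure of $\D$ in the GNS representation of $\tau$ is absolutely continuous.

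We fix a $\ZZ$-basis of $R$ and identify $R$ with $\ZZ^d$ and $K_\RR=K\otimes\RR$ with $\RR^d$. Integer parts are taken coordinatewise. For $a\in I_N=\{0,\dots,N-1\}^d$ the isometries $S_{N,a}=U^aS_N$ satisfy the Cuntz relations. Put
$$\varphi_N(x)=\sum_{a\in I_N}S_{N,a}xS_{N,a}^*,\qquad\Phi_N(x)=N^{-d}\sum_{a\in I_N}S_{N,a}^*xS_{N,a}.$$
Both families are multiplicative in $N$ and preserve $\tau$. Moreover $\Phi_N(\varphi_N(x)y)=x\Phi_N(y)$, and $\varphi_N(f)(k)=f(\lfloor k/N\rfloor)$ for $f\in\D$.

Give the letter $U^a$ the length $\log(2+|a|)$, and give $S_m$ and $S_m^*$ the length $\log(2+|m|)$. Let $\W_r$ be the finite-dimensional span of the words of total length at most $r$, and let $\W=\bigcup_r\W_r$. The \emph{smooth subalgebra} $A^\infty$ consists of the elements for which all the norms
$$\|x\|_s=\|x\|+\sup_{r\ge0}\,(1+r)^s\dist(x,\W_r),\qquad s\in\NN,$$
are finite. When $P$ is finite, ordinary word length in $U$, the $S_p$ and their adjoints gives the same algebra, because $U^{pa}=\varphi_p(U^a)$. We write $\D^\infty=\D\cap A^\infty$, and similarly for $\B$ and $\C$.

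Since $\W_r\W_{r'}\subset\W_{r+r'}$, we have $\|xy\|_s\le c_s(\|x\|_s\|y\|+\|x\|\|y\|_s)$. Hence $A^\infty$ is a Fr\'echet $*$-algebra closed under holomorphic functional calculus, cf.\ \cite{BC}. The subalgebra $\W$ is dense in it, and the gauge group acts on it continuously, preserving each norm. By spectral invariance, a $*$-isomorphism between smooth subalgebras extends to the $C^*$-algebras. We call the extension a \emph{smooth isomorphism}. It is continuous for the Fr\'echet topologies by the closed graph theorem. We write $\Out(A^\infty)$ for the group of smooth automorphisms modulo those implemented by smooth unitaries.

Here are the examples that come from arithmetic. In case (B) a field isomorphism $\sigma$ induces a smooth isomorphism $\sigma_*$, with $U^a\mapsto U^{\sigma a}$ and $S_m\mapsto S_{\sigma m}$. In case (A) let $g=\gcd\{p-1:p\in P\}$, so that $N\equiv1\bmod g$ for all $N$. The algebra $\Q_P$ is universal for the relations $S_NS_{N'}=S_{NN'}$, $S_NU=U^NS_N$ and $\varphi_N(1)=1$ \cite[Rem.~2.2]{BOS}. Thus it has the smooth automorphisms
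\begin{align*}
\iota&:\ U\mapsto U^*,&S_N&\mapsto S_N,\\
\nu_1&:\ U\mapsto\e(1/g)U,&S_N&\mapsto S_N,\\
\nu_2&:\ U\mapsto U,&S_N&\mapsto U^{(N-1)/g}S_N.
\end{align*}
They commute with the gauge action. On $\Q_2$ the map $\Ad(U^*)\circ\iota$ is the flip-flop. The automorphism $\nu_1$ is implemented on $\ell_2(\ZZ)$ by the function $k\mapsto\e(k/g)$. The automorphism $\nu_2$ shifts the residue classes modulo $N$ by $(N-1)/g$, so
\begin{equation}\label{nu2}
\nu_2(Z_\eta)=\e(-k/g)\,\e(\eta/g)\,Z_\eta\qquad\text{for }\eta=k/N.
\end{equation}
In case (B) we set $g=1$ and $\nu_1=\mathrm{id}$.

Three elementary lemmas will be used throughout. We say that $u_{\gamma,v}Z_\kappa$ has \emph{height} at most $H$ if, for some $Q\le H$, we have $Q\gamma,Qv\in R$, $|Q\gamma|,|Qv|\le H$ and $Q\kappa\in R^\vee$.

\begin{lemma}\label{expand}
For $r\ge1$, every $x\in\W_r$ is a linear combination of at most $e^{cr}$ monomials of height at most $e^{cr}$, with coefficients bounded by $\|x\|$. If $x$ has degree $\gamma$, so do the monomials.
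\end{lemma}
\begin{proof}
A nonzero word equals $u_{\gamma,v}f$, where $k\mapsto\gamma k+v$ is the composite affine map and $f$ is the indicator of the domain of the word. Let $Q$ be the product of the absolute norms of the $m$ over all letters $S_m^*$ in the word. Then $f$ is $QR$-periodic, $Q\gamma,Qv\in R$, and $Q,|Q\gamma|,|Qv|\le e^{cr}$. There are at most $e^{cr}$ monomials of such height. Collecting terms gives $x=\sum u_{\gamma,v}f_{\gamma,v}$ with $f_{\gamma,v}=E(u_{\gamma,v}^*x)$. The Fourier coefficients of these functions are bounded by $\|x\|$.
\end{proof}

\begin{lemma}\label{crit}
If $\|z-z_n\|$ is rapidly decreasing and, for every $s$, $\|z_n\|_s$ grows at most polynomially in $n$, then $z\in A^\infty$.
\end{lemma}
\begin{proof}
We have $\dist(z,\W_r)\le\|z-z_n\|+r^{-s}\|z_n\|_s$. If $\|z_n\|_s=O(n^m)$, the choice $n=\lceil r^{1/m}\rceil$ makes this $O(r^{1-s})$.
\end{proof}

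\begin{lemma}\label{slow}
If $x\in A^\infty$ has degree $\gamma$ and $0<|\eta|\le1/2$, then
$$\|xZ_\eta-Z_{\eta/\gamma}x\|\le c_{s,\gamma}\|x\|_s\,(\log1/|\eta|)^{-s}.$$
\end{lemma}
\begin{proof}
We have $Z_{\eta/\gamma}u_{\gamma,v}=\e(\Tr(\eta v/\gamma))u_{\gamma,v}Z_\eta$. Approximate $x$ by an element of $\W_r$ of degree $\gamma$. By Lemma \ref{expand}, the left-hand side is at most $2r^{-s}\|x\|_s+c_\gamma e^{cr}|\eta|\,\|x\|$. For small $\eta$, choose $r$ with $e^{cr}=|\eta|^{-1/2}$.
\end{proof}

\section{General structure results on derivations}
We first need rates of mixing for the canonical endomorphisms.

\begin{lemma}\label{mix}
Let $x,y\in A^\infty$ with $\tau(x)=\tau(y)=0$. For every $s$ we have $\|\Phi_N(x)\|=O((\log N)^{-s})$ and, for coprime $N,N'$,
$$\tau\big(\varphi_N(x)^*\varphi_{N'}(y)\big)=O\big((\log NN')^{-s}\big).$$
\end{lemma}
\begin{proof}
It suffices to prove that nonzero monomials $x=u_{\gamma,v}Z_\kappa$ and $y=u_{\gamma',v'}Z_{\kappa'}$ of height at most $H$ satisfy
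$$\|\Phi_N(x)-\tau(x)\|\le\frac{cH^c}{N},\qquad
\big|\tau(\varphi_N(x)^*\varphi_{N'}(y))-\overline{\tau(x)}\tau(y)\big|\le\frac{cH^c}{\max(N,N')}.$$
Indeed, one then approximates smooth elements from $\W_r$, with $r$ a small multiple of $\log N$ or $\log NN'$, and applies Lemma \ref{expand}.

If $S_{N,a}^*xS_{N,a}\neq0$, then $(Q\gamma-Q)a+Qv\in NR$. For $\gamma\ne1$ this has at most $[R:(Q\gamma-Q)R]\le(2H)^d$ solutions $a\in I_N$. For $\gamma=1$ and $v\ne0$ it has none once $N>H$. If $x=Z_\kappa\ne1$, then $\|\Phi_N(x)\|$ is the modulus of the average over $I_N$ of a nontrivial character of $(\ZZ/Q\ZZ)^d$, which is at most $Q/N$. This proves the first estimate.

For the second, let $a\in I_N$ and $a'\in I_{N'}$ be the residues of $k\in R$. The vector $\varphi_N(x)e_k$ is a multiple of the basis vector with index $k+(\gamma-1)(k-a)+Nv$. So it is orthogonal to $\varphi_{N'}(y)e_k$ unless
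$$(\gamma-1)(k-a)+Nv=(\gamma'-1)(k-a')+N'v'.$$
If $\gamma\ne\gamma'$, this holds for finitely many $k$. If $\gamma=\gamma'\ne1$, it prescribes $a-a'$. By the Chinese remainder theorem it then holds on a set of density at most $\max(N,N')^{-d}$. If $\gamma=\gamma'=1$, then $v,v'\in R$ and it reads $Nv=N'v'$. This forces $v=v'=0$ once $\max(N,N')>H$.

There remains the case $x=Z_\kappa$, $y=Z_{\kappa'}$. Here the correlation is a product of $d$ mean values of functions $\overline{f(t/N)}f'(t/N')$ on $\RR$, where $f$ and $f'$ are of the form $t\mapsto z^{\lfloor t\rfloor}$ and have a common period at most $H^2$. Their $n$th Fourier coefficients are at most $H^2/|n|$. By coprimality, each mean value equals $\sum_{l\in\ZZ}\overline{\widehat f(Nl)}\,\widehat{f'}(N'l)$. This differs from its term $l=0$ by at most $4H^4/NN'$.
\end{proof}

The count just made has a further consequence. The average of $Z_\kappa xZ_\kappa^*$ over $\kappa\in N^{-1}R^\vee/R^\vee$ is $\sum_aS_{N,a}S_{N,a}^*xS_{N,a}S_{N,a}^*$. For an off-diagonal monomial, only a bounded number of terms are nonzero. Hence, for every $x\in A$, these averages converge strongly to $E(x)$ in the GNS representation of $\tau$, as $N$ becomes more and more divisible. It follows that
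\begin{equation}\label{avg}
\|x-E(x)\|\le\sup_{\kappa\in V}\|Z_\kappa xZ_\kappa^*-x\|.
\end{equation}

\begin{proposition}\label{cocycle}
Let $p\ne q$ be in $P$, and let $b_p,b_q\in A^\infty$ satisfy $b_p+\varphi_p(b_q)=b_q+\varphi_q(b_p)$. Then $h=-\sum_{n\ge1}\Phi_p^n(b_p-\tau(b_p))$ is smooth and $b_p=\tau(b_p)+h-\varphi_p(h)$.
\end{proposition}
\begin{proof}
Lemmas \ref{mix} and \ref{crit} show that $h$ is smooth. Put $b=b_p-\tau(b_p)-(1-\varphi_p)h$ and $b'=b_q-(1-\varphi_q)h$. Then $\Phi_p(b)=0$ and $(1-\varphi_q)b=(1-\varphi_p)b'$. With $X_m=\sum_{i=0}^{m-1}\varphi_p^i(b)$, the last relation gives
$$X_m-\varphi_q^n(X_m)=(1-\varphi_p^m)\sum_{j=0}^{n-1}\varphi_q^j(b'),$$
whose norm is at most $2n\|b'\|$. Since $\Phi_p(b)=0$, the elements $\varphi_p^i(b)$ are orthogonal for $\tau$, so $\|X_m\|_\tau^2=m\|b\|_\tau^2$. Cancelling the common power of $\varphi_p$ in each term, Lemma \ref{mix} gives
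$$|\tau(X_m^*\varphi_q^n(X_m))|\le c\sum_{i,i'<m}(|i-i'|+n)^{-2}\le cm/n.$$
Hence $2m(\|b\|_\tau^2-c/n)\le4n^2\|b'\|^2$. Letting $m\to\infty$ and then $n\to\infty$, we get $b=0$.
\end{proof}

A homomorphism $\lambda:\Gamma\to\CC$ defines a derivation $\delta_\lambda$ of $\W$, which multiplies the elements of degree $\gamma$ by $i\lambda(\gamma)$.

\begin{theorem}\label{der}
Every derivation $\delta:\W\to A^\infty$ has the form $\delta_\lambda+[h,\cdot\,]$ with $h\in A^\infty$. For a $*$-derivation one can take $\lambda$ real and $h^*=-h$.
\end{theorem}
\begin{proof}
Let $b_N=\sum_a\delta(S_{N,a})S_{N,a}^*$, the unique element with $\delta(S_{N,a})=b_NS_{N,a}$ for all $a\in I_N$. The Leibniz rule gives $b_{NN'}=b_N+\varphi_N(b_{N'})$. For the derivation $[h,\cdot\,]$ this element is $h-\varphi_N(h)$. By Proposition \ref{cocycle} we may subtract an inner derivation and assume that $b_p$ is a scalar for some $p\in P$. Then $b_N$ is a scalar for $N=p^n$.

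If $a$ and $a+v$ lie in $I_N$, applying $\delta$ to $U^vS_{N,a}=S_{N,a+v}$ gives $\delta(U^v)S_{N,a}=0$. Thus $\|\delta(U^v)\|_\tau^2=O(1/N)$, and $\delta(U^v)=0$. Now $y=\delta(S_m)$ commutes with $S_p$ and satisfies $yU^v=U^{mv}y$. The first property gives $ye_0\in\CC e_0$, and the second then gives $y\in\CC S_m$. So $\delta=\delta_\lambda$ for some $\lambda$. For the last assertion, average $\delta$ with $x\mapsto\delta(x^*)^*$.
\end{proof}

\section{Smooth isomorphisms and the gauge action}
From now on $\alpha:A\to A'$ is a smooth isomorphism between two algebras that are both of type (A) or both of type (B). Objects attached to $A'$ are written with a dash when confusion could arise.

Given an isomorphism $L:\Gamma/\mu\to\Gamma'/\mu'$, we write $\gamma\lr\gamma'$ if $L(\gamma\mu)=\gamma'\mu'$. A \emph{linking space} for $(\alpha,L)$ is a subspace $\E\subset A'^\infty$ with the following properties.
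\begin{enumerate}
\item[(L1)] $\alpha(\C^\infty)\,\E\,\C'^\infty\subset\E$.
\item[(L2)] Let $t,t'\in\E$ and $\gamma\lr\gamma'$. If $x\in A^\infty$ has weight $\gamma$, then $t^*\alpha(x)t'$ has weight $\gamma'$. If $y\in A'^\infty$ has weight $\gamma'$, then $\alpha^{-1}(tyt'^*)$ has weight $\gamma$.
\item[(L3)] There are finite families $t_i,r_j\in\E$ with $\sum t_i^*t_i=1=\sum r_jr_j^*$.
\end{enumerate}
We make three observations. First, $\alpha^{-1}(\E^*)$ is then a linking space for $(\alpha^{-1},L^{-1})$. Second, by (L3),
\begin{equation}\label{full}
\|\alpha(x_n)t\|\to0\ \text{ for all }t\in\E\quad\Longrightarrow\quad\|x_n\|\to0.
\end{equation}
Third, the elements $u=U^aS_mS_{m'}^*$, with $a$ running through the residues modulo $m$, have degree $m/m'$ and satisfy $\sum uu^*=1$. Using these families and their adjoints, one sees that the products $tu$, with $t\in\E$ and $u\in A'^\infty$ of any one fixed weight, span another linking space.

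\begin{proposition}\label{link}
There are an isomorphism $L$ and a linking space for $(\alpha,L)$.
\end{proposition}
\begin{proof}
We first check that every $\chi\in T$ equals $e^{i\lambda}$ for a homomorphism $\lambda:\Gamma\to\RR$ with $|\lambda(m)|\le c\log(2+|m|)$ on $\Gamma\cap R$. By Dirichlet's unit theorem, $\chi$ agrees on the units in $\Gamma$ with a character $\gamma\mapsto\exp(i\sum_\sigma t_\sigma\log|\sigma\gamma|_\CC)$, where $\sigma$ runs through the complex embeddings. The quotient of the two characters factors through a group of principal ideals, and extends to all fractional ideals. So it has the form $\exp(i\sum_{\mathfrak p}t_{\mathfrak p}\operatorname{ord}_{\mathfrak p}\gamma)$ with $|t_{\mathfrak p}|\le\pi$. Both sums obey the required bound.

The flow $t\mapsto\theta_{\exp(it\lambda)}$ has only frequencies in $[-cr,cr]$ on $\W_r$. By Bernstein's inequality its generator $\delta$ has norm at most $cr$ there. So $\delta$ is defined on $A^\infty$ and maps it to itself. By Theorem \ref{der}, $\alpha\delta\alpha^{-1}$ agrees on $\W'$ with $\delta_{\lambda'}+[h,\cdot\,]$, where $\lambda'$ is real and $h=-h^*$ is smooth. Now $\W'$ is a core for the generator of the flow $\theta'_{\exp(it\lambda')}$. Hence the flow generated by $\alpha\delta\alpha^{-1}$ is the inner perturbation of this flow by $h$. The Dyson series for the perturbing cocycle converges in every norm $\|\cdot\|_s$. At time one we obtain
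\begin{equation}\label{G}
\alpha\theta_\chi\alpha^{-1}=\Ad(w)\circ\theta'_{\chi'}\qquad\text{with }\chi'\in T',\ w\in\mathcal U(A'^\infty).
\end{equation}

The triples $(\chi,w,\chi')$ satisfying \eqref{G} form a closed subgroup $G$ of the Polish group $T\times(\mathcal U(A'^\infty)\rtimes T')$. It projects onto $T$ and, by symmetry, onto $T'$. A unitary implementing a gauge automorphism commutes with the irreducible algebra $\B$, and so is a scalar. Hence both projections have the same kernel, the central subgroup $\TT$ of scalars. By the open mapping theorem $G/\TT\cong T\cong T'$, and $G$ is compact. Commutators in $G$ define a continuous homomorphism from the connected group $T$ to the discrete group $\widehat T$. Thus $G$ is abelian, and $\TT$ is a direct factor of it. We get a continuous homomorphic section $\chi\mapsto(\chi,w_\chi,\chi')$, in which $\chi\mapsto\chi'$ is an isomorphism. Define $L$ by $\chi'\circ L=\chi$.

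The formula $\rho_\chi(y)=w_\chi\theta'_{\chi'}(y)$ defines a continuous representation of $T$ on $A'^\infty$. Let $\E$ be its space of fixed vectors. Properties (L1) and (L2) follow from the identities
\begin{gather*}
\rho_\chi(\alpha(x)yz)=\alpha(\theta_\chi(x))\,\rho_\chi(y)\,\theta'_{\chi'}(z),\\
\rho_\chi(y)^*\rho_\chi(z)=\theta'_{\chi'}(y^*z),\qquad
\rho_\chi(y)\rho_\chi(z)^*=\alpha\theta_\chi\alpha^{-1}(yz^*).
\end{gather*}
Some Fourier coefficient of $\chi\mapsto w_\chi$ is a nonzero smooth eigenvector of $\rho$. Multiplying it on the right by a suitable $U^aS_mS_{m'}^*$ gives a nonzero $t\in\E$. Since $\C'$ is simple and $t^*t\in\C'$, there are $z_i\in\C'^\infty$ such that $z=\sum z_i^*t^*tz_i$ is invertible. Take $t_i=tz_iz^{-1/2}$. The $r_j$ are obtained in the same way from $tt^*\in\alpha(\C)$.
\end{proof}

\section{Slowly varying diagonal operators}
Fix $L$ and a linking space $\E$. For families indexed by $\eta\in V$, we write $x_\eta\sim y_\eta$ if $\|x_\eta-y_\eta\|=O((\log1/|\eta|)^{-s})$ for every $s$, as $|\eta|\to0$ with $\eta\ne0$. Put
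$$Y_\eta=\sum_{\zeta\in\mu}Z_{\zeta\eta},\qquad x_\eta=\sum_it_i^*\alpha(Y_\eta)t_i.$$
By Lemma \ref{slow}, $xY_\eta\sim Y_{\eta/\gamma}x$ for smooth $x$ of weight $\gamma$. Apply this to $\alpha^{-1}(tt_i^*)$ and to $\alpha^{-1}(t_jyt_i^*)$. Using (L2) and (L3), we find
\begin{align}
\alpha(Y_\eta)t&\sim tx_\eta&&\text{for }t\in\E,\label{a}\\
yx_\eta&\sim x_{\eta/\gamma}\,y&&\text{for }\gamma\lr\gamma'\text{ and }y\in A'^\infty\text{ of weight }\gamma'.\label{b}
\end{align}
Fix $p\in P$ and $p'\in\Gamma'$ with $p\lr p'$. The next lemma is the second place where two primes are needed.

\begin{lemma}\label{bezout}
We have $x_\eta\sim E(x_\eta)$.
\end{lemma}
\begin{proof}
For $\kappa\in V'$ let $\Delta(\kappa,\eta)=\|Z_\kappa x_\eta Z_\kappa^*-x_\eta\|$. This is subadditive in $\kappa$, and it vanishes for $\kappa\in R'^\vee$. We claim that
\begin{equation}\label{scale}
\sup_\kappa|\Delta(\kappa/\gamma',\eta/\gamma)-\Delta(\kappa,\eta)|\sim0\qquad\text{whenever }\gamma\lr\gamma'.
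\end{equation}
The pairs $(\gamma,\gamma')$ with this property form a group, so we may assume $\gamma'=m\in R'$. Let $\Psi(x)=\sum_aU^aS_mxS_m^*U^{-a}$, with $a$ running through the residues modulo $m$. By \eqref{b} we have $x_{\eta/\gamma}\sim\Psi(x_\eta)$. The map $\Psi$ is isometric, and $\Ad(Z_{\kappa/m})\circ\Psi=\Psi\circ\Ad(Z_\kappa)$. This proves the claim.

The errors in \eqref{scale} are summable along $\eta/p^n$. So for $\eta\ne0$ the limit
$$\Delta_\infty(\kappa,\eta)=\lim_n\Delta(\kappa/p'^n,\eta/p^n)$$
exists, and $\sup_\kappa|\Delta_\infty(\kappa,\eta)-\Delta(\kappa,\eta)|\sim0$. The function $\Delta_\infty$ is subadditive in $\kappa$, and $\Delta_\infty(\kappa/\gamma',\eta/\gamma)=\Delta_\infty(\kappa,\eta)$ for all $\gamma\lr\gamma'$.

Next we choose rational numbers $\gamma_1,\gamma_2>1$ in $\Gamma$, with $\gamma_i\lr\gamma_i'$, such that no prime ideal occurs in both $\gamma_1'$ and $\gamma_2'$. In case (A), take for the $\gamma_i'$ two distinct primes of $P'$, inverting either if necessary. In case (B), take $\gamma_1=p$. Only finitely many prime ideals occur in $p'$, while $\QQ_+^*$ has infinite rank, so a suitable $\gamma_2$ exists.

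For every $n$ the fractional ideal $\gamma_1'^nR'+\gamma_2'^nR'$ contains $R'$. So any $\kappa\in R'^\vee$ can be written as $\gamma_1'^n\kappa_1+\gamma_2'^n\kappa_2$ with $\kappa_1,\kappa_2\in R'^\vee$. Then
$$\Delta_\infty(\kappa,\eta)\le\Delta_\infty(\kappa_1,\eta/\gamma_1^n)+\Delta_\infty(\kappa_2,\eta/\gamma_2^n).$$
The right-hand side tends to $0$, because $\Delta(\kappa_i,\cdot\,)=0$ and the comparison of $\Delta_\infty$ with $\Delta$ is uniform in the first variable. Thus $\Delta_\infty(\kappa,\eta)=0$ for $\kappa\in R'^\vee$ and all $\eta\ne0$. By invariance the same holds for all $\kappa\in V'$. Hence $\sup_\kappa\Delta(\kappa,\eta)\sim0$, and \eqref{avg} finishes the proof.
\end{proof}

For $\xi\in V'$ let $\e_\xi(t)=\e(\Tr\xi t)$, a function on $K'_\RR$ whose restriction to $R'$ is $Z_\xi$. Let $AP$ be the uniformly closed span of these functions. It contains every continuous function that is periodic under some $NR'$, and it is invariant under dilations by $\Gamma'$.

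\begin{lemma}\label{limit}
There are functions $F_\xi\in AP$, $\xi\in V$, not all constant, such that
\begin{enumerate}
\item $\alpha(Y_\eta)t\sim t\,F_\eta|_{R'}$ for all $t\in\E$;
\item $F_{\gamma\xi}(t)=F_\xi(\gamma't)$ for $\gamma\lr\gamma'$ and $t\in K'_\RR$;
\item $F_0=|\mu|$, $|F_\xi|\le|\mu|$, $\overline{F_\xi}=F_{-\xi}$, and $F_\xi F_\eta=\sum_{\zeta\in\mu}F_{\xi+\zeta\eta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f_\eta(t)=E(x_\eta)(\lfloor t\rfloor)$, and use the supremum norm on $K'_\RR$. By Lemma \ref{bezout} and \eqref{b} with $y=U^v$, we have $f_\eta(\,\cdot+v)\sim f_\eta$ for $v\in R'$. Thus $f_\eta$ is equivalent to its convolution with the indicator of the unit cube, and this convolution lies in $AP$.

Now take $y=S_m$ in \eqref{b}, and note that $\lfloor mt\rfloor-m\lfloor t\rfloor$ takes finitely many values. We get $f_{\eta/\gamma}(\gamma'\,\cdot)\sim f_\eta$ when $\gamma\lr\gamma'=m\in R'$, and hence for all $\gamma\lr\gamma'$. As in the previous proof, $F_\xi(t)=\lim_nf_{\xi/p^n}(p'^nt)$ exists uniformly, satisfies 2, and $F_\eta\sim f_\eta$. It lies in $AP$. Property 1 follows from \eqref{a} and Lemma \ref{bezout}. The relations in 3 hold for the $Y_\xi$. By \eqref{a} they hold asymptotically for the $x_{\xi/p^n}$, and so they hold for the $F_\xi$.

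If all $F_\xi$ were constant, then 1 and \eqref{full} would give $\dist(Y_\eta,\CC)\to0$. This is impossible, since $\tau(Y_\eta)=0$ and $\|Y_\eta\|=|\mu|$ for small $\eta\ne0$.
\end{proof}

We now solve these functional equations, one case at a time.

\begin{lemma}\label{caseA}
In case (A) we have $P=P'$ and $L=\mathrm{id}$. Moreover $F_{k/N}=\omega^k\e_{ak/N}$, where $\omega^g=1$ and $a\in\pm\Gamma$.
\end{lemma}
\begin{proof}
The function $F=F_1$ has modulus one, and $F(L(q)t)=F(t)^q$ for $q\in P$. Since $F$ is uniformly close to a periodic function, we can write $F(t)=\e(at+\beta(t))$ with $a\in V'$ and $\beta$ real, bounded and continuous. The function $a(L(q)-q)t+\beta(L(q)t)-q\beta(t)$ is continuous and integer valued, hence constant. So $a(L(q)-q)=0$, and the oscillation of $\beta$ equals $q$ times itself. Thus $F=\omega\e_a$ with $\omega^{q-1}=1$ for all $q\in P$.

We have $F_{k/N}(t)=F(t/L(N))^k$. These functions are not all constant, so $a\ne0$. Hence $L=\mathrm{id}$ and $P=P'$.

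Apply the same reasoning to $\alpha^{-1}$ and $\alpha^{-1}(\E^*)$. It gives a nonzero $a'\in V$ such that $Z_\eta t^*\sim t^*\alpha(Z_{a'\eta})$ for $t\in\E$, up to a phase depending only on $\eta$. Up to phases, then,
$$Z_\eta=\sum_iZ_\eta t_i^*t_i\sim\sum_it_i^*\alpha(Z_{a'\eta})t_i\sim Z_{aa'\eta}.$$
Distinct characters are orthogonal, so $aa'=1$. The units of $V$ are the elements of $\pm\Gamma$.
\end{proof}

In case (B) we bound the largest Fourier coefficient of $F_1$ from below. This is in the spirit of the height arguments of Ioana, Popa and Vaes \cite{IPV}.

\begin{lemma}\label{caseB}
In case (B) there are a field isomorphism $\sigma:K\to K'$ inducing $L$ and an element $a\in K'^*$ such that $F_\xi=\sum_{\zeta\in\mu'}\e_{\zeta a\sigma(\xi)}$ for all $\xi$.
\end{lemma}
\begin{proof}
Let $\mathsf M$ be the Bohr mean, and let $f(a)$, $a\in K'$, be the Fourier coefficients of $F=F_1$. The function $F$ is real, since $-1\in\mu$, and $f$ is $\mu'$-invariant. For each positive integer $n$ choose $n'$ with $n\lr n'$. Each of the sequences $n'$ and $(n+1)'/n'$ has pairwise distinct terms.

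By Lemma \ref{limit}, $\mathsf M(F_\xi)=f(0)$ for $\xi\ne0$, and so $\mathsf M(F_1F_n)=|\mu|f(0)$ for $n\ge2$. On the other hand $\mathsf M(F_1F_n)=\sum_af(-n'a)f(a)\to f(0)^2$. If $f(0)=|\mu|$, the bound $F\le|\mu|$ would make all the $F_\xi$ constant. Therefore $f(0)=0$, and the product formula gives
$$\|f\|_{\ell_2}^2=\mathsf M(F_1F_{-1})=|\mu|,\qquad\mathsf M(F_1F_nF_{n+1})\ge|\mu|.$$

Fix a free ultrafilter on $\NN$. Let $W$ be the set of $(a_1,a_2,a_3)\in K'^3$ such that $a_1+n'a_2+(n+1)'a_3=0$ for a set of $n$ in the ultrafilter. It is a linear subspace. By the distinctness noted above, no nonzero vector of $W$ has a zero coordinate. So each coordinate projection is injective on $W$. Approximating $F$ uniformly by trigonometric polynomials, we obtain along the ultrafilter
$$|\mu|\le\lim_n\mathsf M(F_1F_nF_{n+1})=\sum_Wf(a_1)f(a_2)f(a_3)\le\|f\|_{\ell_\infty}\|f\|_{\ell_2}^2.$$
Hence $|f(a)|\ge1$ for some $a\ne0$. Since $f$ is constant on $a\mu'$, we get $|\mu'|\le|\mu|$. By symmetry equality holds. So $f$ is supported on $a\mu'$ and $|f(a)|=1$. Evaluating the formula for $F_1F_2$ at $0$ gives $F(0)^2=|\mu|F(0)$, whence $f(a)=1$.

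We have shown that $F_\xi=\sum_{\xi'\in L(\xi\mu)}\e_{a\xi'}$ for $\xi\ne0$. Let $\CC[K]$ be the group algebra of the additive group of $K$, with basis $[\xi]$. By the product formula, the unital linear map
$$\Lambda:\CC[K]^\mu\to\CC[K'],\qquad\sum_{\zeta\in\mu}[\zeta\xi]\mapsto\sum_{\xi'\in L(\xi\mu)}[\xi']\qquad(\xi\ne0),$$
is multiplicative. The coefficient of $[n]$ in $(\sum_{\zeta\in\mu}[\zeta])^n$ is $1$. Hence $n'$ is a sum of $n$ elements of $\mu'$ in exactly one ordered way. The summands must then be equal, so $L(n\mu)=n\mu'$. Thus $\Lambda$ sends the power sums of the $[\zeta\xi]$ to those of the $[\xi']$. By Newton's identities it sends the polynomial $\prod_\zeta(X-[\zeta\xi])$ to $\prod_{\xi'}(X-[\xi'])$.

The ring $\CC[K]$ is integral over $\CC[K]^\mu$. So $\Lambda$ extends to a homomorphism from $\CC[K]$ to an algebraic closure of the fraction field of the domain $\CC[K']$. The extension must send $[\xi]$ to some $[\sigma(\xi)]$, with $\sigma(\xi)\in L(\xi\mu)$ for $\xi\ne0$. The map $\sigma$ is additive. Dividing by $\sigma(1)\in\mu'$, we may assume $\sigma(1)=1$.

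For fixed $\xi\ne0$, the finitely many $\QQ$-subspaces $\{\eta:\sigma(\xi\eta)=\zeta\sigma(\xi)\sigma(\eta)\}$, $\zeta\in\mu'$, cover $K$. One of them is therefore all of $K$, and taking $\eta=1$ shows that its $\zeta$ is $1$. So $\sigma$ is a field embedding. It maps $\mu$ onto $\mu'$ and induces the bijection $L$, so it is onto.
\end{proof}

\begin{proposition}\label{normal}
After composing $\alpha$ on the right with $\nu_2^j\iota^l$ for suitable $j,l$ in case (A), or with $\sigma_*^{-1}$ in case (B), we have $A=A'$, and there is a linking space $\E$ for $(\alpha,\mathrm{id})$ such that
\begin{equation}\label{YY}
\alpha(Y_\eta)t\sim tY_\eta\qquad\text{for all }t\in\E.
\end{equation}
\end{proposition}
\begin{proof}
By the last three lemmas and \eqref{nu2}, such a composition achieves $L=\mathrm{id}$ and $\alpha(Y_\eta)t\sim tY_{a\eta}$ with $a\in\Gamma$, for the same space $\E$. If $u$ is smooth of weight $a^{-1}$, then $Y_{a\eta}u\sim uY_\eta$. Replace $\E$ by the span of the products $tu$.
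\end{proof}

\section{Recovering the diagonal}
In this section $\alpha$ and $\E$ are as in Proposition \ref{normal}. The formula $\Omega_\eta(y)=\alpha(Z_\eta)yZ_\eta^*$ defines an isometric action of $V/R^\vee$. We first remove the sum over roots of unity from \eqref{YY}.

\begin{lemma}\label{roots}
There is a nonzero $y\in A^\infty$ with $\Omega_\eta(y)\sim y$.
\end{lemma}
\begin{proof}
In case (A) any nonzero element of $\E$ will do, so consider case (B). We work in the weak closure of $A$ in the GNS representation of $\tau$. For $y\in A$, let $\Pi(y)$ be the weak limit of $\Omega_{1/j}(y)$ along a fixed free ultrafilter on the positive integers $j$. By Lemma \ref{slow} and density,
$$\Pi(\alpha(b)yb')=\alpha(b)\Pi(y)b'\qquad(b,b'\in\B).$$
We shall take $y=\Pi(t)$ for some $t\in\E$.

Let $N=2^n$. Define $NR$-periodic functions $a_{i,n}$ and $J_n$, bounded uniformly in $n$, by
$$\prod_{\zeta\in\mu\setminus\{1\}}(X-Z_{\zeta/N})=\sum_ia_{i,n}X^i,\qquad J_n=\prod_{\zeta\in\mu\setminus\{1\}}(Z_{1/N}-Z_{\zeta/N}).$$
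Then $\sum_ia_{i,n}Z_{i\zeta/N}$ equals $J_n$ for $\zeta=1$ and vanishes for the other $\zeta\in\mu$. Therefore $J_nZ_\eta=\sum_ia_{i,n}Y_{i/N+\eta}$. The ring $\ZZ[K]$ is a domain, so for large $n$ the function $J_n$ is a nonzero integer combination of distinct characters. Hence $\tau_n=\tau(J_n^*J_n)\ge1$ for large $n$.

Let $t\in\E$, and put $G_{n,\zeta}(t)=\sum_i\alpha(a_{i,n})\,t\,Z_{i\zeta/N}$. By \eqref{YY} there is a rapidly decreasing sequence $\varepsilon_n(t)$ such that
\begin{equation}\label{sep}
\Big\|\alpha(J_n)\Omega_\eta(t)-\sum_{\zeta\in\mu}G_{n,\zeta}(t)Z_{(\zeta-1)\eta}\Big\|\le\varepsilon_n(t)\qquad\text{for }|\eta|\le2/N.
\end{equation}
For $\zeta\ne1$ the unitaries $Z_{(\zeta-1)/j}$ tend weakly to $0$, by the Riemann--Lebesgue lemma. Replacing $\eta$ by $\eta+1/j$ and passing to the limit, we get
\begin{equation}\label{sep2}
\|\alpha(J_n)\,\Omega_\eta\Pi(t)-G_{n,1}(t)\|\le\varepsilon_n(t)\qquad\text{for }|\eta|\le1/N.
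\end{equation}
Suppose that $\Pi$ vanishes on $\E$. Then $G_{n,\zeta}(t)=G_{n,1}(tS_\zeta^*)S_\zeta\to0$ for all $\zeta$ and $t$. By \eqref{sep} with $\eta=0$ and \eqref{full}, we get $\|J_n\|\to0$, contrary to $\tau_n\ge1$. So we can fix $t\in\E$ with $y=\Pi(t)\ne0$.

To get rid of the factor $J_n$ in \eqref{sep2} we average its translates:
$$N^{-d}\sum_{v\in I_N}U^vJ_n^*J_nU^{-v}=\tau_n.$$
List the elements $r_jS_\zeta\in\E$ as $y_l$. Every $t'\in\E$ equals $\sum_jr_j(r_j^*t')$, with $r_j^*t'\in\C^\infty$. Splitting $r_j^*t'$ by degree gives $t'=\sum_ly_lb_l$, where $b_l\in\B^\infty$, $\|b_l\|\le c\|t'\|$ and $\|b_l\|_s\le c_s\|t'\|_s$. Let $b_{l,v}$ be these coefficients for $t'=\alpha(U^{-v})t$. Then $t=\tau_n^{-1}N^{-d}\sum_{v,l}\alpha(U^vJ_n^*J_n)y_lb_{l,v}$, and hence
$$\Omega_\eta(y)=\frac1{\tau_nN^d}\sum_{v,l}\e(\Tr\eta v)\,\alpha(U^vJ_n^*)\,\big[\alpha(J_n)\,\Omega_\eta\Pi(y_l)\big]\,Z_\eta b_{l,v}Z_\eta^*.$$
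We compare this with
$$z_n=\frac1{\tau_nN^d}\sum_{v,l}\alpha(U^vJ_n^*)\,G_{n,1}(y_l)\,b_{l,v}.$$
All factors in $z_n$ are uniformly bounded. The $U^v$ with $v\in I_N$ and the $NR$-periodic functions lie in $\W_{cn}$, and $\alpha$ is Fr\'echet continuous. So for every $s$ there is $m\ge2$ such that the norms $\|\cdot\|_s$ of these factors, and of $z_n$, are $O(n^m)$. By \eqref{sep2} and Lemma \ref{slow},
$$\|\Omega_\eta(y)-z_n\|\le c\sum_l\varepsilon_n(y_l)+c\,2^n|\eta|+c_sn^m(\log1/|\eta|)^{-s}\qquad\text{for }|\eta|\le2^{-n},$$
where the last two terms are absent if $\eta=0$. The case $\eta=0$ and Lemma \ref{crit} give $y\in A^\infty$. For small $\eta\ne0$ take $n=\lfloor(\log1/|\eta|)^{1/m}\rfloor$. This gives $\|\Omega_\eta(y)-y\|=O((\log1/|\eta|)^{1-s})$.
\end{proof}

\begin{proposition}\label{diag}
There is a unitary $w\in A^\infty$ with $\alpha(f)=wfw^*$ for all $f\in\D$.
\end{proposition}
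\begin{proof}
Let $y$ be as in Lemma \ref{roots}. The map $\eta\mapsto\Omega_\eta(y)$ extends to a continuous function on the torus $K_\RR/R^\vee$. Its modulus of continuity at scale $p^{-n}$ is rapidly decreasing in $n$. It has a nonzero Fourier coefficient. Replacing $y$ by $yU^v$ for a suitable $v\in R$, we may assume that $z=\int\Omega_\eta(y)\,d\eta$ is nonzero. Lemma \ref{crit}, applied to the Riemann sums over $p^{-n}R^\vee/R^\vee$, shows that $z$ is smooth. It is fixed by $\Omega$, so $\alpha(f)z=zf$ for all $f\in\D$.

By maximality $z^*z\in\D$. Choose a projection $e=S_{N,a}S_{N,a}^*$ on whose support $z^*z$ does not vanish. Then $u=ze(z^*ze+1-e)^{-1/2}$ is a smooth partial isometry with $u^*u=e$ and $\alpha(f)u=uf$. By maximality again, $uu^*=\alpha(e')$ for a projection $e'\in\D$. From $ue'=u$ and $\alpha(e)u=u$ we get $e'=e$. Hence $w=\sum_{v\in I_N}\alpha(U^v)uU^{-v}$ is a smooth unitary with $\alpha(f)w=wf$.
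\end{proof}

\section{Diagonal automorphisms and the main theorems}
It remains to prove the counterpart, for smooth automorphisms and several primes, of the main theorem of \cite{ACR2}.

\begin{theorem}\label{diagaut}
A smooth automorphism $\alpha$ of $A$ that fixes $\D$ pointwise has the form $\Ad(w)\circ\theta_\chi\circ\nu_1^j$, with $w$ a unitary in $\D^\infty$. If $2\in P$, it is thus a gauge automorphism times an inner diagonal one.
\end{theorem}
\begin{proof}
By maximality, $\alpha(U^v)=U^vc_v$ and $\alpha(S_m)=S_md_m$ with unitaries $c_v,d_m\in\D^\infty$. Put $\psi(v)=c_v(0)$ and $\chi(m)=d_m(0)$. Then $\chi$ extends to a character of $\Gamma$. Evaluating on the vectors $\alpha(U^k)e_0=\psi(k)e_k$ shows that $\alpha=\Ad(\psi)\circ\theta_\chi$ on $\ell_2(R)$. In particular $\psi(k+v)/\psi(k)$ and $\psi(mk)/\psi(k)$, as functions of $k$, lie in $\D^\infty$. We shall lift $\psi$ to a real function and apply Proposition \ref{cocycle}.

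Every unitary of $\D^\infty$ equals $\e(f)$ for a real $f\in\D^\infty$: divide it by a nearby locally constant unitary and take a logarithm. Let $v_1,\dots,v_d$ be the basis of $R$, and let $\partial_if=f(\,\cdot+v_i)-f$. Choose real $f_i\in\D^\infty$ with $\e(f_i)=c_{v_i}$. The functions $\partial_if_j-\partial_jf_i$ are continuous on $\overline R$ and integer valued, hence $NR$-periodic for some $N$. They form an integral $2$-cocycle on the cubical torus $\RR^d/N\ZZ^d$. Its sums over parallel coordinate $2$-tori agree. They vanish, since $\tau(\partial_if_j-\partial_jf_i)=0$. So the cocycle is an integral coboundary. After subtracting periodic integer valued functions from the $f_i$, we can therefore find $h:R\to\RR$ with $\partial_ih=f_i$ and $\e(h)=\psi$. Put $\lambda_i=\tau(f_i)$.

For $p\in P$ write $\psi(pk)/\psi(k)=\e(l_p(k))$ with $l_p\in\D^\infty$ real, and set
$$n_p(k)=h(pk)-h(k)-l_p(k)\in\ZZ.$$
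The differences $\partial_in_p$ lie in $\D$, so they are periodic. The mean over $k$ of $h(pk+a+pv_i)-h(pk+a)$ does not change when $a$ is replaced by $a+v_j$, as the difference is the mean of $\partial_i[f_j(p\,\cdot+a)]$. Averaging over $a\in I_p$, we see that it equals $p\lambda_i$. Hence
$$(p-1)\lambda_i=\tau(\partial_in_p)\in\ZZ[1/P].$$
This holds for all $p\in P$, so $\lambda_i\in g^{-1}\ZZ[1/P]=g^{-1}\ZZ+\ZZ[1/P]$. Composing $\alpha$ with a power of $\nu_1$, we may assume $\lambda_i\in\ZZ[1/P]$. Now subtract $\sum_i\lfloor\lambda_ik_i\rfloor$ from $h(k)$. This leaves $\psi$ unchanged, keeps the $\partial_ih$ in $\D^\infty$, and makes all $\lambda_i$ zero. Each $n_p$ then has periodic differences of mean zero, so it is periodic. Thus $k\mapsto h(pk)-h(k)$ lies in $\D^\infty$.

Let $b_p(k)=h(k)-h(\lfloor k/p\rfloor)$. For $a\in I_p$ the function $k\mapsto b_p(pk+a)$ is smooth, and so $b_p\in\D^\infty$. For $p\ne q$ in $P$, both $b_p+\varphi_p(b_q)$ and $b_q+\varphi_q(b_p)$ equal $h-h(\lfloor\,\cdot\,/pq\rfloor)$. Proposition \ref{cocycle} gives a real $h_0\in\D^\infty$ with $b_p=\tau(b_p)+h_0-\varphi_p(h_0)$. Evaluating at $0$ gives $\tau(b_p)=0$. So $h-h_0$ is invariant under $k\mapsto\lfloor k/p\rfloor$, and hence constant on $\NN^d$. Its differences lie in $\D$, and $\NN^d$ is dense in $\overline R$. Therefore $h-h_0$ is constant and $\psi\in\D^\infty$.
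\end{proof}

The two main results now follow.

\begin{theorem}\label{mainB}
Let $K,K'$ be number fields with rings of integers $R,R'$. Every $*$-isomorphism $\mathfrak A[R]^\infty\to\mathfrak A[R']^\infty$ has the form
$$\Ad(w)\circ\theta_\chi\circ\sigma_*,$$
where $w$ is a smooth unitary, $\chi\in\widehat{K'^*}$, and $\sigma:K\to K'$ is a field isomorphism. Both $\chi$ and $\sigma$ are unique. In particular $\mathfrak A[R]^\infty$ determines $K$, and
$$\Out(\mathfrak A[R]^\infty)\cong\widehat{K^*}\rtimes\Aut(K).$$
\end{theorem}
\begin{proof}
Existence follows from Propositions \ref{link}, \ref{normal} and \ref{diag} and Theorem \ref{diagaut}. Since $\sigma_*\theta_\chi\sigma_*^{-1}=\theta_{\chi\circ\sigma^{-1}}$, it remains to show that $\theta_\chi\sigma_*=\Ad(w)$, with $\sigma\in\Aut(K)$, forces $\sigma$ and $\chi$ to be trivial. The vector $we_0$ is an eigenvector of $S_2$, so we may assume $we_0=e_0$. Then $we_k=e_{\sigma k}$ for all $k$. A nontrivial $\sigma$ agrees with a map $k\mapsto\gamma k+v$ only on a set of density zero. It would thus give $\tau(x^*w)=0$ for all monomials $x$, which is impossible for a unitary $w\in A$. So $\sigma=\mathrm{id}$, $w=1$ and $\chi=1$.
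\end{proof}

\begin{theorem}\label{mainA}
Let $P,P'$ be sets of at least two primes. Then $\Q_P^\infty$ and $\Q_{P'}^\infty$ are $*$-isomorphic only if $P=P'$. Every smooth automorphism of $\Q_P$ has the form
$$\Ad(w)\circ\theta_\chi\circ\nu_1^i\circ\nu_2^j\circ\iota^l,$$
with $w$ a smooth unitary and with unique $\chi\in\TT^P$, $0\le i,j<g$ and $l\in\{0,1\}$. Thus there is a central extension
$$1\to\TT^P\to\Out(\Q_P^\infty)\to(\ZZ/g\ZZ)^2\rtimes\ZZ/2\ZZ\to1.$$
If $2\in P$, then $\Out(\Q_P^\infty)\cong\TT^P\times\ZZ/2\ZZ$.
\end{theorem}
\begin{proof}
One checks on the generators that $\nu_1^g=\iota^2=\mathrm{id}$, that $\nu_2^g=\Ad(U^*)$, that conjugation by $\iota$ inverts $\nu_1$ and $\nu_2$, and that the commutator of $\nu_1$ and $\nu_2$ is a gauge automorphism. So the first assertion and the existence of the decomposition follow as before.

Suppose that $\theta_\chi\nu_1^i\nu_2^j\iota^l=\Ad(w)$. Then $U^{j(p-1)/g}S_p$ has an eigenvector, because $S_p$ does. Hence the fixed point $-j/g$ of the corresponding affine map is an integer, and $j=0$. As above we may assume $we_0=e_0$. Then $we_k=\e(\pm ik/g)e_{\pm k}$, with the sign $(-1)^l$. The sign is positive, as otherwise $w$ would be orthogonal to all monomials. So $w\in\D$. Since $g$ is prime to every element of $P$, this forces $i=0$. Thus $w=1$ and $\chi=1$.
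\end{proof}

\section{An outlook on the case of one prime}
The definition of $\Q_P^\infty$ and Lemma \ref{expand} also make sense when $P$ is a single prime. For any finite $P$, smoothness can be tested on the generators.

\begin{proposition}\label{gens}
Let $P$ be finite and nonempty. An automorphism $\alpha$ of $\Q_P$ is smooth provided that $\alpha$ and $\alpha^{-1}$ send $U$ and the $S_p$ into $\Q_P^\infty$.
\end{proposition}
\begin{proof}
Let $x\in\W_r$ have degree $\gamma$. By Lemma \ref{expand} there is a power $N$ of $\prod_{p\in P}p$, with $\log N=O(r)$, such that $N'=\gamma N$ is an integer and all $S_{N',a}^*xS_{N,b}$ lie in the span of $U^{-1},1,U$. Let $\mathbf S_N$ be the row $(S_{N,a})_a$. Then
$$x=\sum_{j=-1}^1\mathbf S_{N'}(M_j\otimes U^j)\mathbf S_N^*,$$
where the $M_j$ are scalar matrices of norm at most $\|x\|$. Each of the two rows is a product of $O(r)$ ampliations of the rows $\mathbf S_p$. Replace $\alpha(\mathbf S_p)$ and $\alpha(U)$ by nearby contractions with entries in $\W_r$. This gives $\dist(\alpha(x),\W_{cr^2})\le\varepsilon_r\|x\|$, with $\varepsilon_r$ rapidly decreasing. Only $O(r^{|P|})$ degrees occur in $\W_r$, so $\alpha(\Q_P^\infty)\subset\Q_P^\infty$. The same holds for $\alpha^{-1}$.
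\end{proof}

This lets us see that Theorem \ref{mainA} fails for $\Q_2$. By \cite{ACR1}, $C^*(U)$ is maximal abelian in $\Q_2$, and each $f\in C(\TT,\TT)$ defines an automorphism $\beta_f$ with $\beta_f(U)=U$ and $\beta_f(S_2)=f(U)S_2$. For $f_t(z)=\exp(it(z+\bar z))$ these form a one-parameter group, and they are smooth by Proposition \ref{gens}. Suppose that $\beta_{f_t}=\Ad(w)\circ\theta_\chi$. Then $w\in C^*(U)$ and $f_t(z)=\chi(2)w(z)\overline{w(z^2)}$. For a primitive cube root of unity $\omega$, this gives $f_t(1)^2=f_t(\omega)f_t(\omega^2)$, that is, $e^{6it}=1$. So the gauge group has uncountable index in $\Out(\Q_2^\infty)$.

We have not determined $\Out(\Q_2^\infty)$. Nor do we know how much regularity the main theorems really require. It would be interesting to find the smallest power rate of approximation under which they still hold.

\begin{thebibliography}{99}
\bibitem{ACR1} V. Aiello, R. Conti, S. Rossi, A look at the inner structure of the $2$-adic ring $C^*$-algebra and its automorphism groups, Publ. Res. Inst. Math. Sci. 54 (2018).
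\bibitem{ACR2} V. Aiello, R. Conti, S. Rossi, Diagonal automorphisms of the $2$-adic ring $C^*$-algebra, Q. J. Math. 69 (2018).
\bibitem{BOS} S. Barlak, T. Omland, N. Stammeier, On the $K$-theory of $C^*$-algebras arising from integral dynamics, Ergodic Theory Dynam. Systems 38 (2018), arXiv:1512.04496.
\bibitem{BC} B. Blackadar, J. Cuntz, Differential Banach algebra norms and smooth subalgebras of $C^*$-algebras, J. Operator Theory 26 (1991).
\bibitem{BEJ} O. Bratteli, G. A. Elliott, P. E. T. Jorgensen, Decomposition of unbounded derivations into invariant and approximately inner parts, J. Reine Angew. Math. 346 (1984).
\bibitem{BL1} C. Bruce, X. Li, Algebraic actions I. $C^*$-algebras and groupoids, arXiv:2209.05823.
\bibitem{BL2} C. Bruce, X. Li, Algebraic actions II. Groupoid rigidity, arXiv:2301.04459.
\bibitem{Cu80} J. Cuntz, Automorphisms of certain simple $C^*$-algebras, in: Quantum fields---algebras, processes, Springer, 1980.
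\bibitem{Cu08} J. Cuntz, $C^*$-algebras associated with the $ax+b$-semigroup over $\NN$, in: $K$-theory and noncommutative geometry, Eur. Math. Soc., 2008.
\bibitem{CL} J. Cuntz, X. Li, The regular $C^*$-algebra of an integral domain, in: Quanta of maths, Clay Math. Proc. 11, 2010.
\bibitem{El} G. A. Elliott, The diffeomorphism group of the irrational rotation $C^*$-algebra, C. R. Math. Rep. Acad. Sci. Canada 8 (1986).
\bibitem{Go} M. I. Gordin, The central limit theorem for stationary processes, Soviet Math. Dokl. 10 (1969).
\bibitem{IPV} A. Ioana, S. Popa, S. Vaes, A class of superrigid group von Neumann algebras, Ann. of Math. 178 (2013).
\bibitem{KS} A. Katok, R. Spatzier, First cohomology of Anosov actions of higher rank abelian groups and applications to rigidity, Publ. Math. IH\'ES 79 (1994).
\bibitem{KMP} S. Klimek, M. McBride, J. W. Peoples, Aspects of noncommutative geometry of Bunce--Deddens algebras, arXiv:2112.00572.
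\bibitem{LarsenLi} N. S. Larsen, X. Li, The $2$-adic ring $C^*$-algebra of the integers and its representations, J. Funct. Anal. 262 (2012).
\bibitem{LiLuck} X. Li, W. L\"uck, $K$-theory for ring $C^*$-algebras: the case of number fields with higher roots of unity, J. Topol. Anal. 4 (2012), arXiv:1201.4296.
\bibitem{OY} D. Oyetunbi, D. Yang, Endomorphisms of the $2$-adic ring $C^*$-algebra and its Weyl group, arXiv:2607.26172.
\end{thebibliography}
\end{document}
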